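\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\def\Y{\mathcal{Y}}
\def\BG{\mathcal{S}}
\def\LL{\mathbb{L}}
\def\liet{\mathfrak{t}}
\def\lieh{\mathfrak{h}}
\def\vac{\boldsymbol{1}}
\def\ii{\mathrm{i}}
\def\ph{\varphi}
\def\si{\sigma}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\wtl{\widetilde}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Irr{Irr}
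\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\CF{CF}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\id{id}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\re{Re}

\begin{document}

\title[The number of twisted logarithmic modules]{Jordan decomposition and the number of twisted logarithmic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a simple, self-dual, $C_2$-cofinite vertex operator algebra of CFT type, not necessarily rational. Let $\ph$ be an arbitrary automorphism of $V$, with semisimple part $\si$ and unipotent part $u$. We prove that the number of irreducible $\ph$-twisted modules is equal to the number of $\si$-stable irreducible $u$-twisted modules. This follows from a modular invariance of the number of stable twisted modules for commuting automorphisms. In particular, the Dong--Li--Mason formula holds for all semisimple automorphisms. Using symplectic fermions, we show that for non-semisimple automorphisms even the Dong--Li--Mason upper bound fails.
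\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\emph{Twisted modules} are an essential part of the construction of the Moonshine module \cite{FLM}, and they form the twisted sectors of orbifold conformal field theory \cite{DVVV}. A basic question is how many of them there are. For an automorphism $\ph$ of a vertex operator algebra $V$, let $\Irr(\ph)$ be the set of isomorphism classes of irreducible $\ph$-twisted modules. An automorphism $\psi$ commuting with $\ph$ permutes this set, and we write $\Irr(\ph)^\psi$ for the fixed points. When $V$ is simple, rational and $C_2$-cofinite and $\ph$ has finite order, Dong, Li and Mason \cite{DLM} proved that
\begin{equation}\label{edlm}
|\Irr(\ph)| \le |\Irr(1)^\ph| \,,
\end{equation}
with equality if the $\ph$-twisted modules are completely reducible. The equality is an analog of Brauer's permutation lemma, and it has counterparts for semisimple modular categories (see \cite{Ki,De,Bi}).

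\emph{Logarithmic conformal field theory} leaves this setting in two ways. First, $V$ is not rational, so characters no longer span the genus one conformal blocks. Second, $\Aut(V)$ often has positive dimension even when $V$ has no currents. Modules twisted by an arbitrary automorphism were introduced by Y.-Z.~Huang \cite{H1} and B.~Bakalov \cite{B}; their fields contain logarithms when the automorphism is not semisimple. They are equivalent to modules coupled to a regular singular connection \cite{FL,I}, and in important examples they are expected to correspond to modules over quantum groups with a large center \cite{CDGG,FL}. They have been related to associative algebras \cite{HY} and described for affine and free field algebras \cite{B,BS}. These works do not give a general formula for their number.

In this paper, we find what replaces the Dong--Li--Mason formula for an arbitrary automorphism. Let $V$ be simple, self-dual, $C_2$-cofinite and of CFT type. Our main result (Theorem \ref{tmain}) is that
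\begin{equation}\label{emain}
|\Irr(\ph\psi)^\psi| = |\Irr(\ph)^\psi|
\end{equation}
for any two commuting automorphisms $\ph,\psi$ such that $\psi$ is semisimple. It follows that if $\ph=\si u$ is the \emph{Jordan decomposition}, with $\si$ semisimple and $u$ unipotent, then
\begin{equation}\label{ejordan}
|\Irr(\ph)| = |\Irr(u)^\si| \,.
\end{equation}
Thus \eqref{edlm} is an equality for every semisimple $\ph$. In the presence of logarithms, the untwisted modules must be replaced by the $u$-twisted ones. This cannot be avoided: we construct an example with $123$ irreducible $\ph$-twisted modules and only $64$ irreducible $\ph$-stable modules. Note that \eqref{ejordan} is a reduction to unipotent automorphisms. We do not compute $|\Irr(u)|$ in general, and we do not construct a bijection between the two sides.

The proof has three parts. The first is that the numbers in \eqref{emain} do not change along a torus of automorphisms, because they are both generically constant and periodic on its Lie algebra. Here we use a spanning argument in the spirit of \cite{GN,Bu}, and a variant of the algebras of \cite{Z,HY} similar to the $B$-algebras of \cite{BLPW}. The second is a substitute for a modular transformation. It is an invertible element of the Grothendieck ring of a non-semisimple modular category, which we obtain from the class functions studied by Shimizu \cite{S1,S2}. The third is a way to make this ring act on twisted logarithmic modules. We turn them into ordinary modules over another vertex operator algebra, by a construction related to the coupling to a large center in \cite{FL}. We rely on theorems of Huang, McRae and Miyamoto \cite{H2,M1,M2,Mi}, which are stated below.

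The paper is organized as follows. Section \ref{s2} collects definitions and known results. In Section \ref{s3}, we develop a lowest-weight theory in families and prove the invariance along tori. In Section \ref{s4}, we construct the invertible element of the Grothendieck ring. In Section \ref{s5}, we remove the logarithms with the help of a $\beta\gamma$-system. The main theorem is proved in Section \ref{s6}. Section \ref{s7} treats symplectic fermions and gives the counterexample to \eqref{edlm}.

We work over $\CC$ and write $z_{12}=z_1-z_2$. For an abelian category $\C$ whose objects have finite length, $\Gr(\C)$ denotes the complexified Grothendieck group.

\section{Preliminaries on twisted modules and tensor categories}\label{s2}

This section fixes the notation and states the results that we use. General references are \cite{FLM,B,HLZ,EGNO}.

\subsection{Vertex operator algebras and their automorphisms}

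A vertex operator algebra $V$ with conformal vector $\omega$ is of \emph{CFT type} if $V=\bigoplus_{n\ge0}V_n$ and $V_0=\CC\vac$. Let $C_2(V)$ be the span of all $a_{(-2)}b$. Then $V/C_2(V)$ is a graded commutative algebra under $a_{(-1)}b$, and $V$ is \emph{$C_2$-cofinite} if this algebra is finite-dimensional. We call $V$ \emph{strongly finite} if it is of CFT type, $C_2$-cofinite, simple, and isomorphic to its contragredient module.

Automorphisms are required to fix $\omega$. If $V$ is $C_2$-cofinite of CFT type, it is finitely generated, so $\Aut(V)$ is a linear algebraic group acting rationally on each $V_n$ \cite{DG}. We write the Jordan decomposition as $\ph=\si u$, where $u=e^{-2\pi\ii\N}$ for a locally nilpotent derivation $\N$ with $\N\omega=0$. Recall that the Zariski closure of a commutative group of semisimple elements is the direct product of a torus and a finite abelian group.

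\subsection{Twisted logarithmic modules}

Let $\zeta$ be a formal variable playing the role of $\log z$, and let $D_z=\partial_z+z^{-1}\partial_\zeta$. A \emph{$\ph$-twisted $V$-module} \cite{B} is a vector space $M$ with mutually local logarithmic fields $Y(a,z)$, linear in $a\in V$, satisfying the following conditions. The field $Y(\vac,z)$ is the identity, the monodromy of $Y(a,z)$ around $z=0$ is $Y(\ph a,z)$, and
\begin{equation}\label{enp}
z_0^K\, Y\bigl(Y(a,z_0)b,z_2\bigr) = e^{z_0D_{z_1}}\bigl(z_{12}^K\,Y(a,z_1)Y(b,z_2)\bigr)\big|_{z_1=z_2}
\end{equation}
for large $K$. No grading of $M$ is assumed. For $\ph$ of finite order, this is the usual notion of a weak twisted module.

If $\psi$ commutes with $\ph$, the fields $Y(\psi a,z)$ define another $\ph$-twisted module. Thus $M$ is \emph{$\psi$-stable} exactly when $\psi$ is \emph{implemented} on $M$, that is, when $\hat\psi\, Y(a,z)\hat\psi^{-1}=Y(\psi a,z)$ for some invertible operator $\hat\psi$.

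Suppose that $\ph=ge^{-2\pi\ii\D}$, where $g$ has finite order $r$ and $\D\in\operatorname{Lie}\Aut(V)$ commutes with $g$. For $m\in\frac1r\ZZ$ and $a\in V$ with $ga=e^{-2\pi\ii m}a$, put
\[
a_{[m]}=\Res_z z^m\, Y(z^\D a,z) \,.
\]
By \cite[Section 5.2]{B}, a $\ph$-twisted module is the same as a vector space $M$ with operators $a_{[m]}$, linear in $a$, such that $a_{[m]}w=0$ for each $w\in M$ and $m\gg0$, such that $\vac_{[m]}=\delta_{m,-1}$, and such that the \emph{Borcherds identity} holds for all $n\in\ZZ$:
\begin{equation}\label{ebor}
\begin{split}
\sum_{i\ge0}(-1)^i\binom ni \bigl(a_{[m+n-i]}b_{[k+i]}&-(-1)^n b_{[k+n-i]}a_{[m+i]}\bigr)\\
&=\sum_{j\ge0}\Bigl(\Bigl(\binom{m+\D}{j}a\Bigr)_{(n+j)}b\Bigr)_{[m+k-j]} \,.
\end{split}
\end{equation}
In particular, $L_0=\omega_{[1]}$ satisfies
\begin{equation}\label{el0}
[L_0,a_{[m]}]=\bigl((\wt a-m-1-\D)a\bigr)_{[m]} \,.
\end{equation}
We call $M$ \emph{grading-restricted} if it is a direct sum of finite-dimensional generalized eigenspaces of $L_0$ and, for each $c\in\CC$, the number $c-n$ is not an eigenvalue for integers $n\gg0$.

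\subsection{Tensor categories of modules}

The tensor product $X\boxtimes X'$ of two modules represents logarithmic intertwining operators. It is right exact, and it is spanned by the coefficients of the universal intertwining operator. The associativity isomorphism is determined by equating products and iterates of these operators, and the monodromy (double braiding) by continuing them around $z=0$; see \cite{HLZ}. A module $X$ is \emph{$C_1$-cofinite} if the span $C_1(X)$ of all $a_{(n)}w$ with $\wt a>0$ and $n<0$ has finite codimension.

\begin{theorem}[\cite{H2}]\label{thuang}
For any vertex operator algebra, the\/ $C_1$-cofinite grading-restricted modules form a vertex tensor category, and hence a braided monoidal category, with the above structure.
\end{theorem}

A \emph{modular category} is a finite ribbon tensor category with nondegenerate braiding. It need not be semisimple.

\begin{theorem}[\cite{DM,Mi,M2}]\label{tmod}
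Let\/ $V$ be strongly finite and\/ $G\subset\Aut(V)$ a finite abelian group. Then\/ $V^G$ is strongly finite, and the category\/ $\Rep V^G$ of its grading-restricted modules is modular, with twist\/ $e^{2\pi\ii L_0}$.
\end{theorem}

Here the simplicity of $V^G$ is from \cite{DM}, its $C_2$-cofiniteness from \cite{Mi}, and the modularity from \cite[Theorem 4.5]{M2}. The invariant form of $V$ restricts to a nondegenerate form on $V^G$.

\begin{theorem}[{\cite[Main Theorem 1]{M1}}]\label{tequiv}
Let\/ $G$ be a finite abelian group of automorphisms of a simple vertex operator algebra\/ $U$. Let\/ $\C$ be an abelian vertex tensor category of grading-restricted\/ $U^G$-modules that contains\/ $U$, and let\/ $\mathcal{T}_k$ be the category of\/ $k$-twisted\/ $U$-modules lying in\/ $\C$. Then induction is a braided tensor equivalence from\/ $\C$ to the equivariantization\/ $\bigoplus_{k\in G}\mathcal{T}_k^G$.
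\end{theorem}

Hence $\C=\bigoplus_k\C_k$, where $\C_k\simeq\mathcal{T}_k^G$. Each eigenspace of $G$ in $U$ corresponds to $U$ with its $G$-action multiplied by a character. So the eigenspaces span a braided subcategory equivalent to $\Rep G$. We label them as $J_\chi$ $(\chi\in\widehat G)$ in such a way that the monodromy of $J_\chi$ with the objects of $\C_k$ is the scalar $\chi(k)$. Tensoring with $J_\chi$ multiplies the $G$-action on an equivariant module by $\chi^{\pm1}$. The sign depends only on conventions and will not matter.

\section{Twisted modules along a torus}\label{s3}

In this section, $V$ is $C_2$-cofinite of CFT type. We show that the number of irreducible twisted modules does not change when the automorphism moves along a torus.

\subsection{A finiteness lemma}

Fix an automorphism $g$ of order $r$, a unipotent automorphism $u=e^{-2\pi\ii\N}$, and an algebraic torus $T\subset\Aut(V)$, all commuting with each other. Let $\liet=X_*(T)\otimes\CC$ be the Lie algebra of $T$, and set
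\[
\ph_\la=g\,e^{-2\pi\ii(\la+\N)} \,, \qquad \la\in\liet \,.
\]
Every automorphism has this form for suitable $g,\N,T,\la$.

Let $\U$ be the tensor algebra generated by symbols $a_{[m]}$, linear in $a$. We grade it by $\Gamma=\frac1r\ZZ\times X^*(T)$, so that $a_{[m]}$ has degree $(\wt a-m-1,\mu)$ when $a$ has $T$-weight $\mu$. For $\ep\in\liet_\RR=X_*(T)\otimes\RR$, define
\[
\ell_\ep\colon\Gamma\to\RR \,, \qquad \ell_\ep(d,\mu)=d+\langle\mu,\ep\rangle \,.
\]
Given a commutative algebra $R$ and $\la\in\liet\otimes R$, a \emph{$\la$-module} will mean a $\U\otimes R$-module satisfying the conditions of Section 2.2 with $\D=\la+\N$. For $R=\CC$, it is a $\ph_\la$-twisted module. Note that \eqref{ebor} is homogeneous for the $\Gamma$-grading.

\begin{lemma}\label{lfin}
Let\/ $w$ be a vector in a\/ $\la$-module, $\ep\in\liet_\RR$, and\/ $c\in\RR$. Then the\/ $R$-modules\/ $R\,\U_\nu w$ $(\nu\in\Gamma)$ are finitely generated, and only finitely many of those with\/ $\ell_\ep(\nu)\le c$ are nonzero.
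\end{lemma}
\begin{proof}
The external direct sum $M=\bigoplus_\nu R\,\U_\nu w$ is a graded $\la$-module generated by $w$. Let $M^{p}$ be the $R$-span of the vectors $a^1_{[m_1]}\cdots a^k_{[m_k]}w$ with $\sum\wt a^i\le p$, and let $A=\bigoplus_{p\ge0} M^p/M^{p-1}$. The mode $a_{[m]}$ induces an operator $\bar a_{[m]}$ on $A$ that raises $p$ by $\wt a$.

By \eqref{ebor} with $n=0$, these operators commute. Since $A$ is a cyclic module over them, it is a commutative $R$-algebra generated by the $\bar a_{[m]}$. Put
\[
\bar a(z)=\sum_m\bar a_{[m]}z^{-m-1}\in A(\!(z^{1/r})\!) \,.
\]
The cases $n=-1$ and $n=-2$ of \eqref{ebor} give
\[
\overline{a_{(-1)}b}\,(z)=\bar a(z)\,\bar b(z) \,, \qquad \overline{a_{(-2)}b}\,(z)=0 \,.
\]
Hence $a\mapsto\bar a(z)$ is an algebra homomorphism from $V/C_2(V)$.

The elements of positive weight in $V/C_2(V)$ form a finite-dimensional nilpotent ideal, and the coefficients of a nilpotent Laurent series are nilpotent. So $A$ is generated by the coefficients of finitely many Laurent series $\bar a(z)$, and all these generators are homogeneous and nilpotent. Below any given value of $\ell_\ep$, there are only finitely many nonzero generators. It follows that there are only finitely many nonzero monomials with $\ell_\ep\le c$. Their lifts span the corresponding components of $M$.
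\end{proof}

\begin{corollary}\label{cfin}
On a finitely generated\/ $\ph$-twisted module, $L_0$ is locally finite, and for every\/ $c\in\RR$ the sum of the generalized eigenspaces with real part of the eigenvalue at most\/ $c$ is finite-dimensional. If\/ $L_0^{ss}$ is the semisimple part of\/ $L_0$, then\/ $e^{2\pi\ii L_0^{ss}}$ implements the semisimple part of\/ $\ph$.
\end{corollary}
\begin{proof}
Write $\ph=\ph_\la$. The operator $L_0\in\U_0$ is locally finite by Lemma \ref{lfin}. By \eqref{el0}, the elements of $\U_{(d,\mu)}$ shift its generalized eigenvalues by $d-\langle\mu,\la\rangle$. This gives the last claim. The remaining one is Lemma \ref{lfin} for $\ep=-\re\la$.
\end{proof}

\subsection{Lowest-weight vectors}

Fix $\ep\in\liet_\RR$ such that $\ell=\ell_\ep$ is injective on $\Gamma$. It is important that this choice does not depend on $\la$. Let $\U_{<0}$ and $\U_{>0}$ be the sums of the $\U_\nu$ with $\ell(\nu)<0$ and $\ell(\nu)>0$, respectively. Put
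\[
\Omega(M)=\{w\in M \mid \U_{<0}\,w=0\} \,.
\]
If $M\ne0$, then $\Omega(M)\ne0$. Indeed, for $w\neq0$, Lemma \ref{lfin} provides a nonzero $\U_\nu w$ with minimal $\ell(\nu)$.

Now take $R=\CC[\liet]$ and the tautological element of $\liet\otimes R$. Let $\Delta$ be the quotient of $(\U/\U\,\U_{<0})\otimes R$ by the submodule generated by the relations \eqref{ebor} and $\vac_{[m]}=\delta_{m,-1}$, applied to all vectors. The sums in \eqref{ebor} are finite here, because all degrees satisfy $\ell\ge0$. Then $\Delta$ is the universal module generated by a vector $v\in\Omega(\Delta)$.

By universality, the annihilator of $v$ in $\U_0\otimes R$ kills $\Omega(M)$ for every $M$. In particular, it kills $\Delta_0\subset\Omega(\Delta)$, so it is a two-sided ideal. Thus $B=\Delta_0$ is an $R$-algebra, and it acts on $\Delta$ from the right. By Lemma \ref{lfin}, it is a finitely generated $R$-module. Let $\Delta_\la$ and $B_\la$ denote the fibers at $\la\in\liet$.

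\begin{lemma}\label{llow}
The map\/ $M\mapsto\Omega(M)$ is a bijection from\/ $\Irr(\ph_\la)$ to the set of isomorphism classes of simple\/ $B_\la$-modules. Every irreducible\/ $\ph_\la$-twisted module has a\/ $\Gamma$-grading.
\end{lemma}
\begin{proof}
Let $E$ be a simple $B_\la$-module. The graded module $\Delta_\la\otimes_{B_\la}E$ has $E$ as its component of degree $0$. Let $K$ be the largest graded submodule with $K_0=0$, and let $L(E)$ be the quotient. The subspace $\Omega(L(E))$ is graded. A homogeneous vector in it of nonzero degree generates a submodule with no component of degree $0$, so it vanishes. Hence $\Omega(L(E))=E$. Every nonzero submodule therefore meets $E$, and $L(E)$ is irreducible.

Conversely, let $M$ be irreducible. Choose a simple $B_\la$-submodule $E\subset\Omega(M)$ and an eigenvector $w\in E$ of $L_0$. We get a surjection $\Delta_\la\otimes_{B_\la}E\to M$, and we must show that it kills $K$. If not, $K$ maps onto $M$, so that $w=xw$ for some $x\in\U_{>0}$. Projecting onto the generalized eigenspace containing $w$, we may assume that all degrees $(d,\mu)$ occurring in $x$ satisfy $d=\langle\mu,\la\rangle$. Then $\ell_{-\re\la}$ vanishes on the degrees occurring in $x^k$, while $\ell$ tends to infinity on them as $k\to\infty$. Lemma \ref{lfin} gives $w=x^kw=0$ for large $k$, a contradiction.
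\end{proof}

In particular, $\Irr(\ph)$ is finite. Choose one eigenvalue of $L_0$ on each irreducible module. Every nonzero module has an irreducible subquotient, so it has one of these eigenvalues. Together with Corollary \ref{cfin}, this shows that a twisted module is grading-restricted if and only if it has finite length.

\subsection{Invariance along a torus}

\begin{theorem}\label{ttorus}
Let\/ $h$ be an automorphism of finite order commuting with\/ $g$, $u$ and\/ $T$. Then\/ $|\Irr(gtu)^{ht'}|$ does not depend on\/ $t,t'\in T$.
\end{theorem}
\begin{proof}
The grading by $X^*(T)$ from Lemma \ref{llow} implements every $t'\in T$. So it suffices to show that $f(\la)=|\Irr(\ph_\la)^h|$ is constant on $\liet$.

The rule $a_{[m]}\mapsto(ha)_{[m]}$ defines an $R$-linear automorphism of $B$ of finite order. By Lemma \ref{llow}, $f(\la)$ is the number of simple $B_\la$-modules that it fixes. The characters of the simple modules form a basis of the dual of
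\[
B_\la\big/\bigl(\rad B_\la+[B_\la,B_\la]\bigr) \,,
\]
so $f(\la)$ is the trace of $h$ on this space. The radical is the kernel of the trace form. Hence these spaces form a vector bundle over some nonempty Zariski open subset $O\subset\liet$. Since $h$ has finite order and $O$ is connected, $f$ is constant on $O$.

On the other hand, $\ph_\la$ depends only on the coset $\la+X_*(T)$. Every such coset is Zariski dense in $\liet$, so it meets $O$.
\end{proof}

\section{Gauss sums in the Grothendieck ring}\label{s4}

Here we show that the algebra of class functions of a braided finite tensor category retracts onto its Grothendieck ring. For a modular category, the twist then produces an invertible element of that ring.

\subsection{Class functions}

Let $\C$ be a finite tensor category. Denote by $X^\vee$ the dual of $X$ for which $\Hom(Q,X^\vee\otimes X)=\Hom(X\otimes Q,X)$. Consider the coend $\LL=\int^X X^\vee\otimes X$ and the space of \emph{class functions} $\CF(\C)=\Hom(\vac,\LL)$; see \cite{KL,S1}. A morphism $f\colon X\otimes Q\to X$ defines a morphism $[X,f]\colon Q\to\LL$. For example, $\ch X=[X,\id]\in\CF(\C)$.

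If $Q$ is projective, the exact functor $\Hom(Q,-)$ preserves the coend. Hence every element of $\Hom(Q,\LL)$ has the form $[X,f]$, and linear functionals on $\Hom(Q,\LL)$ are the same as dinatural families of functionals on $\Hom(X\otimes Q,X)$.

Let $F=\Hom(P,-)$ with $P$ projective. Every exact functor from $\C$ to finite-dimensional vector spaces has this form. By the cyclicity of the trace, a natural transformation $s\colon F\to F(-\otimes Q)$ defines a functional
\[
\tr_s\colon\Hom(Q,\LL)\to\CC \,, \qquad \tr_s[X,f]=\tr_{F(X)}\bigl(F(f)\circ s_X\bigr) \,.
\]
If $p\colon Q'\to Q$ is a morphism of projectives and $s=F(\id\otimes p)\circ s'$, then
\begin{equation}\label{etr}
\tr_s(y)=\tr_{s'}(y\circ p) \,, \qquad y\in\Hom(Q,\LL) \,.
\end{equation}

By Yoneda's lemma, the natural transformations $F\to F(-\otimes Z)$ form the space $F(P\otimes Z)$, which is exact in $Z$. So for every epimorphism $e\colon Q\to\vac$ with $Q$ projective, there is an $s$ with $F(\id\otimes e)\circ s=\id$. We call it a \emph{splitting} for $(F,e)$.

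\begin{lemma}\label{lpair}
For\/ $\xi\in\CF(\C)$, the number\/ $\langle\xi,F\rangle=\tr_s(\xi\circ e)$ does not depend on the choice of\/ $e$ and of the splitting\/ $s$.
\end{lemma}
\begin{proof}
Choose an exact sequence $Q'\xrightarrow{p}Q\xrightarrow{e}\vac\to0$ with $Q'$ projective. The difference of two splittings has the form $F(\id\otimes p)\circ s'$. By \eqref{etr}, it contributes $\tr_{s'}(\xi\circ e\circ p)=0$. Any other epimorphism from a projective onto $\vac$ factors through $e$, so \eqref{etr} also gives the independence of $e$.
\end{proof}

\subsection{The retraction}

For a simple object $L$ with projective cover $P_L$, let $F_L=\Hom(P_L,-)$. Define
\[
\rho\colon\CF(\C)\to\Gr(\C) \,, \qquad \rho(\xi)=\sum_L\langle\xi,F_L\rangle\,[L] \,.
\]
For modules over a Hopf algebra, $\rho$ records the values of a symmetric linear form on the primitive idempotents. The pairing is additive in $F$, and $F\cong\bigoplus_L F_L^{\oplus\dim F(L)}$. Therefore
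\begin{equation}\label{erho}
\langle\xi,F\rangle=\dim F(\rho(\xi)) \,,
\end{equation}
where $\dim F$ is extended linearly to $\Gr(\C)$.

When $\C$ is braided, $\LL$ is a Hopf algebra in $\C$ \cite{KL}, and $\CF(\C)$ is an algebra with unit $\ch\vac$. If $\xi\circ e=[X,f]$ and $\xi'\circ e=[X',f']$, the product is given by
\begin{equation}\label{eprod}
(\xi\xi')\circ(e\otimes e)=[X\otimes X',(f\otimes f')\circ\kappa] \,,
\end{equation}
where $\kappa\colon X\otimes X'\otimes Q\otimes Q\to X\otimes Q\otimes X'\otimes Q$ braids the two middle factors.

\begin{lemma}\label{lrho}
If\/ $\C$ is braided, $\rho$ is an algebra homomorphism, and\/ $\rho(\ch X)=[X]$.
\end{lemma}
\begin{proof}
The second claim holds because $\langle\ch X,F\rangle=\dim F(X)$.

For the first, we work in the Deligne product $\C^2$ of $\C$ with itself. The external product of $\xi$ and $\xi'$ is a class function $\eta\in\CF(\C^2)$. Let $e^2$ be the external product of $e$ with itself, and let $F^2$ be the exact functor on $\C^2$ given by $(X,X')\mapsto F(X\otimes X')$. We compute $\langle\eta,F^2\rangle$ in two ways, as Lemma \ref{lpair} allows.

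If $s$ is a splitting for $(F,e\otimes e)$, then $F(\kappa)\circ s$ is a splitting for $(F^2,e^2)$. So \eqref{eprod} gives $\langle\eta,F^2\rangle=\langle\xi\xi',F\rangle$.

On the other hand, $F^2$ is a direct sum of the functors $(X,X')\mapsto F_L(X)\otimes F_{L'}(X')$, with multiplicities $\dim F(L\otimes L')$. Using the tensor product of two splittings on each summand, we get
\[
\langle\eta,F^2\rangle=\sum_{L,L'}\langle\xi,F_L\rangle\langle\xi',F_{L'}\rangle\dim F(L\otimes L')=\dim F\bigl(\rho(\xi)\rho(\xi')\bigr) \,.
\]
Since $F$ is arbitrary, \eqref{erho} completes the proof.
\end{proof}

\subsection{The Gauss sum}

Let now $\C$ be modular, with twist $\theta$. The Hopf pairing of $\LL$ is nondegenerate \cite[Theorem 1.1]{S2}, so it gives an algebra isomorphism
\[
\Phi\colon\CF(\C)\to\End(\id_\C) \,,
\]
the Drinfeld map. If $\xi\circ e=[X,f]$, then $\Phi(\xi)_Z\otimes e$ is the strand $Z$ encircled by a loop labeled $X$ that carries the coupon $f$. We orient the loop so that $\Phi(\ch X)_Z$ is the partial trace over $X$ of the monodromy of $X$ and $Z$.

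Suppose that $\C$ contains a braided subcategory $\Rep G$ with trivial twist, where $G$ is a finite abelian group. Its simple objects $J_\chi$ have dimension $1$. We have a grading $\C=\bigoplus_{k\in G}\C_k$, where the monodromy of $J_\chi$ with $\C_k$ is $\chi(k)$.

\begin{proposition}\label{pgauss}
Let\/ $E=\bigoplus_{k\in G}E_k$ be a graded\/ $\Gr(\C)$-module, and put
\[
E_g^h=\{v\in E_g \mid [J_\chi]\,v=\chi(h)v \text{ for all } \chi\in\widehat G\} \,.
\]
Then\/ $E_g^h\cong E_{gh}^h$ for all\/ $g,h\in G$.
\end{proposition}
\begin{proof}
The grading of $\C$ induces gradings of $\LL$ and $\CF(\C)$, and $\rho$ respects them. Write $\xi=\Phi^{-1}(\theta)=\sum_k\xi_k$. A loop labeled by an object of $\C_k$ can be pulled off the strand $J_\chi$ at the cost of the factor $\chi(k)$. Hence
\[
\theta_{J_\chi\otimes Z}=\id\otimes\,\Phi\Bigl(\sum_k\chi(k)\xi_k\Bigr)_Z \,.
\]
By the balancing identity, $\theta_{J_\chi\otimes Z}$ also equals $\id\otimes\,\Phi(\ch(J_\chi)\,\xi)_Z$. Therefore $\ch(J_\chi)\,\xi=\sum_k\chi(k)\xi_k$.

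By Lemma \ref{lrho}, the \emph{Gauss sum} $\Theta=\rho(\xi)=\sum_k\Theta_k$ is an invertible element of $\Gr(\C)$. Since $J_\chi\in\C_1$, it satisfies $[J_\chi]\Theta_k=\chi(k)\Theta_k$.

The ring $\Gr(\C)$ is commutative, so it preserves $E^h=\bigoplus_gE_g^h$. On this space $\chi(h)\Theta_k=\chi(k)\Theta_k$ for all $\chi$, so $\Theta_k$ acts by zero for $k\ne h$. Thus $\Theta$ acts on $E^h$ as an invertible operator of degree $h$.
\end{proof}

\section{Removing the logarithms}\label{s5}

In this section, $U$ is a $C_2$-cofinite vertex operator algebra of CFT type, $u=e^{-2\pi\ii\N}$ is a unipotent automorphism, and $g$ is an automorphism of finite order commuting with $u$. We realize the $gu$-twisted $U$-modules as $g$-twisted modules over another vertex operator algebra. This lets us tensor them with untwisted modules.

\subsection{Modules with an action of $\N$}

\begin{definition}
For $s\in\ZZ$, let $\M_U(g,s)$ be the category of $gu^s$-twisted $U$-modules of finite length, equipped with a locally nilpotent operator $\N$ such that $[\N,Y(a,z)]=Y(\N a,z)$.
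\end{definition}

\begin{lemma}\label{lsimple}
Forgetting\/ $\N$ gives a bijection from the isomorphism classes of simple objects of\/ $\M_U(g,s)$ to\/ $\Irr(gu^s)$. On an irreducible module, the operator\/ $\N$ is unique.
\end{lemma}
\begin{proof}
We apply Section \ref{s3} to $gu^s$, with $T=1$. The group $\{e^{t\N}\}_{t\in\CC}$ acts on $\U$, $\Delta$ and $B$. It is connected, so it preserves the annihilator of every simple $B$-module $E$. Hence $\N$ induces a nilpotent derivation of $\End E$, which is the commutator with a nilpotent operator $\N_E$. The operator $\N\otimes1+1\otimes\N_E$ on $\Delta\otimes_BE$ is locally nilpotent, and its exponentials preserve the submodule $K$ from the proof of Lemma \ref{llow}. So it descends to $L(E)$. Two such operators on $L(E)$ differ by a scalar, which must be $0$.

Conversely, let $M$ be a nonzero object of $\M_U(g,s)$, and choose an irreducible twisted module $L$ with $\Hom_U(L,M)\ne0$. The operator $f\mapsto\N f-f\N$ on this space is locally nilpotent. Its kernel contains an embedding $L\to M$ in $\M_U(g,s)$.
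\end{proof}

\subsection{The vertex operator algebra $\wtl U$}

Let $\F=\CC[x_{-n},y_{-n}]_{n>0}$ be the Fock space of the Heisenberg algebra with generators $x_n,y_n$ $(n\ne0)$, whose only nonzero brackets are $[y_m,x_{-m}]=m$. The \emph{$\beta\gamma$-system} is the vertex algebra $\BG=\CC[q]\otimes\F$ generated by the fields
\[
\beta(z)=z^{-1}\partial_q+\sum_{n\ne0}y_nz^{-n-1} \,, \qquad \gamma(z)=q+p(z) \,, \qquad p(z)=-\sum_{n\ne0}\frac{x_n}{n}z^{-n} \,.
\]
It has the conformal vector $x_{-1}y_{-1}\vac$ and the locally nilpotent derivation $\partial_q$.

The fields $\beta(z)$ and $\gamma(z)+s\zeta$ are local and have the same nonnegative products as $\beta(z)$ and $\gamma(z)$. By \cite[Sections 3.4 and 4.1]{B}, they make $\CC[q]\otimes\F$ an $e^{2\pi\ii s\partial_q}$-twisted $\BG$-module $\BG_s$. For $M\in\M_U(g,s)$, the space $M\otimes\BG_s$ is then a module over $U\otimes\BG$ twisted by $ge^{-2\pi\ii s(\N-\partial_q)}$. Define
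\[
\wtl U=\ker(\N-\partial_q)\subset U\otimes\BG \,, \qquad \wtl M=\ker(\N-\partial_q)\subset M\otimes\BG_s \,.
\]
Then $\wtl M$ is a $g$-twisted $\wtl U$-module, whose fields we denote by $\wtl Y$.

We have $\wtl M=e^{q\N}(M\otimes\F)$, and we identify it with $M\otimes\F$ by setting $q=0$. In particular, $\wtl U=U\otimes\F$ is a vertex operator algebra of CFT type with conformal vector $\omega+x_{-1}y_{-1}\vac$. It is generated by $U$, $x=x_{-1}\vac$ and $y=y_{-1}\vac$. On $\wtl M$, the vectors $x$ and $y$ have the modes $x_n,y_n$ $(n\neq0)$ and the zero modes
\[
x_0=s \,, \qquad y_0=\N \,,
\]
while
\begin{equation}\label{etilde}
\wtl Y(a,z)=Y\bigl(e^{P(z)\N}a,z\bigr) \,, \qquad P(z)=p(z)+s\zeta \,, \quad a\in U \,.
\end{equation}
The operator $L_0$ of $\wtl M$ is the sum of those of $M$ and $\F$ and of $s\N$.

\begin{proposition}\label{pequiv}
The functor\/ $M\mapsto\wtl M$ is an equivalence from\/ $\M_U(g,s)$ to the category of grading-restricted\/ $g$-twisted\/ $\wtl U$-modules on which\/ $x_0=s$ and\/ $y_0$ is locally nilpotent. For\/ $g=1$, all these modules are\/ $C_1$-cofinite.
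\end{proposition}
\begin{proof}
The module $\wtl M$ is grading-restricted by Corollary \ref{cfin}. Conversely, by \cite[Theorem 1.7.3]{FLM}, any module in the second category has the form $M\otimes\F$, where $M$ is the common kernel of the $x_n,y_n$ with $n>0$. For $a\in U$, the commutator formula gives
\begin{equation}\label{ecomm}
[x_n,\wtl Y(a,z)]=0 \,, \qquad [y_n,\wtl Y(a,z)]=z^n\,\wtl Y(\N a,z) \,.
\end{equation}
Moreover, $[y_n,P(z)]=z^n$ for $n\ne0$. Hence the logarithmic fields
\[
Y(a,z)=\wtl Y\bigl(e^{-P(z)\N}a,z\bigr)
\]
commute with $x_n,y_n$ for $n\ne0$, so they act on $M$. They are local, have monodromy $gu^s$, and satisfy $[y_0,Y(a,z)]=Y(\N a,z)$.

Let us check \eqref{enp}. Put $p_+(z)=\sum_{n>0}x_{-n}z^n/n$. For $a,b\in U$, we have in $\wtl U$
\begin{equation}\label{eope}
\wtl Y(a,z_0)b=Y\bigl(e^{p_+(z_0)\N}a,z_0\bigr)b \,.
\end{equation}
For $v\in U[x_{-1},x_{-2},\dots]$, the field $\wtl Y(v,z)$ commutes with $\wtl Y(x,z)=D_zP(z)$. So Taylor's formula gives
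\begin{equation}\label{etaylor}
\wtl Y\bigl(p_+(z_0)v,z_2\bigr)=\bigl(P(z_2+z_0)-P(z_2)\bigr)\wtl Y(v,z_2) \,,
\end{equation}
where $P(z_2+z_0)=e^{z_0D_{z_2}}P(z_2)$. Thus \eqref{enp} for $\wtl Y$ reads
\[
e^{z_0D_{z_1}}\bigl(z_{12}^K\,\wtl Y(a,z_1)\wtl Y(b,z_2)\bigr)\big|_{z_1=z_2}
=z_0^K\,\wtl Y\Bigl(Y\bigl(e^{(P(z_2+z_0)-P(z_2))\N}a,z_0\bigr)b,z_2\Bigr) \,.
\]
The coefficients of $P$ commute with all operators here, so we may replace $a$ by $e^{-P(z_1)\N}a$ and $b$ by $e^{-P(z_2)\N}b$ on the left. On the right, $P(z_1)$ becomes $P(z_2+z_0)$. Since $\N$ is a derivation, the right side turns into
\[
z_0^K\,\wtl Y\bigl(e^{-P(z_2)\N}\,Y(a,z_0)b,z_2\bigr)=z_0^K\,Y\bigl(Y(a,z_0)b,z_2\bigr) \,.
\]
So $M$ is a $gu^s$-twisted $U$-module. It is grading-restricted, hence of finite length. The two constructions are mutually inverse, because $U,x,y$ generate $\wtl U$.

Finally, let $g=1$. By \eqref{etilde}, for $w\in M$ the coefficient of $z^{-n-1}$ in $\wtl Y(a,z)w$ is congruent to $a_{[n]}w$ modulo $\sum_{k>0}x_{-k}\wtl M$. Hence $\wtl M/C_1(\wtl M)$ is a quotient of $M/M'$, where $M'$ is spanned by the $a_{[n]}w$ with $\wt a>0$ and $n<0$. In the proof of Lemma \ref{lfin}, the quotient of $A$ by the corresponding $\bar a_{[n]}$ is generated by finitely many nilpotent elements. Since $M$ is finitely generated, $M/M'$ is finite-dimensional.
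\end{proof}

In particular, $\wtl U$ is simple if $U$ is simple.

\subsection{Tensor products}

Assume now that $U$ is strongly finite. Let $\wtl\C^{(s)}$ be the category of $\wtl U$-modules that corresponds to $\M_U(1,s)$, and let $\wtl\C=\bigoplus_{s\in\ZZ}\wtl\C^{(s)}$. This is an abelian category of $C_1$-cofinite modules. The zero modes $x_0$ and $y_0$ act on intertwining operators as derivations, so
\[
\wtl\C^{(s)}\boxtimes\wtl\C^{(s')}\subset\wtl\C^{(s+s')} \,.
\]
By Theorem \ref{thuang}, $\wtl\C$ is a vertex tensor category.

The category $\M=\M_U(1,0)$ is also monoidal. Indeed, let $X,X'\in\M$, and let $\Y$ be the universal intertwining operator for $X\boxtimes X'$. By the universal property, $\Y(v,z)w\mapsto\Y(e^{t\N}v,z)e^{t\N}w$ defines an operator on $X\boxtimes X'$ that implements $e^{t\N}$. It is polynomial in $t$ on each vector, and its derivative at $t=0$ is the required operator $\N$. The category $\M$ is rigid, the dual of $X$ being the contragredient module with the operator $-\N^*$. By Lemma \ref{lsimple}, forgetting $\N$ gives a ring isomorphism $\Gr(\M)\cong\Gr(\Rep U)$.

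\begin{proposition}\label{pmon}
The equivalence\/ $\M\to\wtl\C^{(0)}$ is monoidal and preserves monodromy.
\end{proposition}
\begin{proof}
Let $X,X',Z\in\M$, and let $\Y$ be an intertwining operator of type $\binom{Z}{X\,X'}$ on which $\N$ acts as a derivation. Denote by $Y_\BG$ the vertex operator map of $\BG$. Then $\Y\otimes Y_\BG$ restricts to a $\wtl U$-intertwining operator $\wtl\Y$ between the kernels of $\N-\partial_q$. It satisfies $\wtl\Y(v,z)=\Y(e^{p(z)\N}v,z)$ for $v\in X$. We claim that $\Y\mapsto\wtl\Y$ is bijective.

Given any $\wtl\Y$, put $\Y(v,z)=\wtl\Y(e^{-p(z)\N}v,z)$ for $v\in X$. Since $x_0=0$, equations \eqref{ecomm}--\eqref{etaylor} hold with $P=p$ when the fields of vectors of $U$ are replaced by the operators $\wtl\Y$ of vectors of $X$, and $b$ by $v$. So $\Y(v,z)$ commutes with $x_n,y_n$ for $n\ne0$, maps $X'$ to series with coefficients in $Z$, and is compatible with $\N$.

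In the Jacobi identity for $\wtl Y(a,z_1)$ and $\wtl\Y(v,z_2)$, replace $a$ by $e^{-p(z_1)\N}a$ and $v$ by $e^{-p(z_2)\N}v$. In the iterate term, the delta function turns $p(z_1)$ into $p(z_2+z_0)$. The same cancellation as in Proposition \ref{pequiv} then gives the Jacobi identity for $\Y$. The translation operator of $\wtl X$ sends $v$ to $L_{-1}v+x_{-1}\N v$, and the second term cancels against the derivative of $e^{-p(z)\N}$. So $\partial_z\Y(v,z)=\Y(L_{-1}v,z)$. Since $X$ generates $\wtl X$, the two constructions are mutually inverse.

It follows that $\wtl X\boxtimes\wtl X'\cong\wtl{X\boxtimes X'}$. Matrix coefficients of products and iterates of the operators $\Y\otimes Y_\BG$ are finite sums of products of those for $\Y$ and those for $Y_\BG$. The operator $Y_\BG$ is single-valued, and its products equal its iterates. So the isomorphism respects associativity and monodromy. It respects the units by the definition of $\wtl Y$.
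\end{proof}

\begin{corollary}\label{cact}
The rule\/ $[X]\cdot[Z]=[\wtl X\boxtimes Z]$, for\/ $X\in\M$, makes\/ $\Gr(\wtl\C^{(1)})$ a module over\/ $\Gr(\Rep U)$.
\end{corollary}
\begin{proof}
We need only check that $\wtl X\boxtimes Z$ is exact in both variables. It is right exact. By Proposition \ref{pmon}, $\wtl X$ has the dual $\wtl{X^*}$, so
\[
\Hom(Z',\wtl X\boxtimes Z)\cong\Hom(\wtl{X^*}\boxtimes Z',Z) \,.
\]
The right side is left exact in $Z$. It is also left exact in $X$, because $X\mapsto\wtl{X^*}$ is exact.
\end{proof}

\section{The number of irreducible twisted modules}\label{s6}

We now combine the preceding three sections. Throughout, $V$ is strongly finite.

\subsection{Semisimple parts of finite order}

Let $G\subset\Aut(V)$ be a finite abelian group commuting with $u=e^{-2\pi\ii\N}$. Put $U=V^G$. By Theorem \ref{tmod}, $U$ is strongly finite and $\C=\Rep U$ is modular. By Theorem \ref{tequiv}, the eigenspaces $J_\chi\subset V$ span a subcategory $\Rep G$, and their twist is trivial.

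The group $G$ acts on the simple vertex operator algebra $\wtl V$, with fixed points $\wtl U$ and eigenspaces $\wtl J_\chi$. We apply Theorem \ref{tequiv} to $\wtl V$ and $\wtl\C$, and Proposition \ref{pequiv} to both $U$ and $V$. This gives
\begin{equation}\label{edec}
\M_U(1,s)\simeq\wtl\C^{(s)}\simeq\bigoplus_{k\in G}\M_V(k,s)^G \,.
\end{equation}
The decomposition is the one defined by the monodromy with the $\wtl J_\chi$.

\begin{proposition}\label{pfinite}
If\/ $g$ and\/ $h$ are automorphisms of finite order that commute with each other and with\/ $u$, then\/ $|\Irr(gu)^h|=|\Irr(ghu)^h|$.
\end{proposition}
\begin{proof}
Let $G=\langle g,h\rangle$ and $E=\Gr(\wtl\C^{(1)})$. By \eqref{edec}, Proposition \ref{pmon} and Corollary \ref{cact}, $E$ is a $G$-graded $\Gr(\C)$-module with $E_k=\Gr(\M_V(k,1)^G)$. In view of Proposition \ref{pgauss}, it suffices to show that
\[
\dim E_k^h=|\Irr(ku)^h| \qquad\text{for } k=g,\,gh \,.
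\]
Note that $G=\langle k,h\rangle$ in both cases.

By Lemma \ref{lsimple}, the simple objects of $\M_V(k,1)$ form the $G$-set $\Irr(ku)$. Let $L$ be one of them, with stabilizer $S\subset G$. The simple equivariant objects lying over the orbit of $L$ correspond to the irreducible projective representations of $S$, for the cocycle defined by the implementing operators on $L$.

By Corollary \ref{cfin}, $k$ lies in $S$ and is implemented by $e^{2\pi\ii L_0^{ss}}$. This operator commutes with all implementing operators, since they commute with $L_0$. The group $S/\langle k\rangle$ is cyclic. So all implementing operators commute, and the cocycle is trivial.

Hence the simple objects over the orbit form a torsor for $\widehat S$, on which $\widehat G$ acts through restriction. In their span, the character $\chi\mapsto\chi(h)^{\pm1}$ of $\widehat G$ occurs once if $h\in S$, and does not occur otherwise. If $h\in S$, then $S=G$ and the orbit is a single point. This proves the formula for $\dim E_k^h$.
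\end{proof}

\subsection{Arbitrary automorphisms}

\begin{theorem}\label{tmain}
Let\/ $V$ be a simple, self-dual, $C_2$-cofinite vertex operator algebra of CFT type. Let\/ $\ph$ and\/ $\psi$ be commuting automorphisms of\/ $V$ such that\/ $\psi$ is semisimple. Then
\[
|\Irr(\ph\psi)^\psi|=|\Irr(\ph)^\psi| \,.
\]
\end{theorem}
\begin{proof}
Let $\ph=\si u$ be the Jordan decomposition. The Zariski closure of $\langle\si,\psi\rangle$ commutes with $u$, and it is the product of a torus $T$ and a finite abelian group. Write accordingly $\si=gt$ and $\psi=ht'$ with $t,t'\in T$. By Theorem \ref{ttorus},
\[
|\Irr(\ph)^\psi|=|\Irr(gu)^h| \,, \qquad |\Irr(\ph\psi)^\psi|=|\Irr(ghu)^h| \,.
\]
These are equal by Proposition \ref{pfinite}.
\end{proof}

\begin{corollary}\label{cjordan}
For every automorphism\/ $\ph$ with Jordan decomposition\/ $\ph=\si u$, we have\/ $|\Irr(\ph)|=|\Irr(u)^\si|$. In particular, if\/ $\ph$ is semisimple, the number of irreducible\/ $\ph$-twisted modules equals the number of\/ $\ph$-stable irreducible modules.
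\end{corollary}
\begin{proof}
Apply Theorem \ref{tmain} to the pair $(u,\si)$. By Corollary \ref{cfin}, $\si$ acts trivially on $\Irr(\ph)$.
\end{proof}

Theorem \ref{tmain} can also be stated as a modular invariance.

\begin{corollary}
Let\/ $\si,\tau,u$ be commuting automorphisms, with\/ $\si,\tau$ semisimple and\/ $u$ unipotent. Then
\[
\bigl|\Irr(\si^a\tau^bu)^{\si^c\tau^d}\bigr|=\bigl|\Irr(\si u)^\tau\bigr| \,, \qquad \begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\ZZ) \,.
\]
\end{corollary}
\begin{proof}
The number $|\Irr(\si u)^\tau|$ is invariant under $(\si,\tau)\mapsto(\si\tau,\tau)$ by Theorem \ref{tmain}, and under $(\si,\tau)\mapsto(\si,\si\tau)$ by Corollary \ref{cfin}. These substitutions generate $SL_2(\ZZ)$.
\end{proof}

\section{Symplectic fermions and their orbifolds}\label{s7}

In this section, we use Corollary \ref{cjordan} to show that $|\Irr(\ph)|$ can be either smaller or larger than $|\Irr(1)^\ph|$.

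\subsection{Symplectic fermions}

Sections 3, 5.1 and 5.2 apply, with the usual signs, to superalgebras graded by the nonnegative integers. Theorem \ref{tequiv} is proved in \cite{M1} also for superalgebras, provided that $G$ contains the parity operator. Hence \eqref{edec} holds in this case too, with the parity of an equivariant module given by the action of $G$.

Let $\lieh\neq0$ be a symplectic vector space, and let $SF$ be the \emph{symplectic fermion} superalgebra generated by $\lieh$ in weight $1$. Its even part $SF^+$ is strongly finite, has four irreducible modules, and has automorphism group $Sp(\lieh)/\{\pm1\}$ \cite{Ab}.

Let $k\in Sp(\lieh)$ satisfy $k^2=1$ and commute with $u=e^{-2\pi\ii\N}$. By \cite{BS}, the $ku$-twisted $SF$-modules are the restricted modules for the relations
\[
a_{[m]}b_{[n]}+b_{[n]}a_{[m]}=\delta_{m,-n}\bigl((m+\N)a\,\big|\,b\bigr) \,, \qquad a,b\in\lieh \,.
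\]
The modes with $m\ne0$ contribute a fermionic Fock space as a tensor factor. The zero modes generate the Clifford algebra of the symmetric form $(\N a|b)$ on the fixed subspace $\lieh^k$. The kernel of this form acts trivially on irreducible modules.

\begin{example}
Let $V=SF^+$ and $G=\{\pm1\}$. For $k=-1$ there are no zero modes, and \eqref{edec} gives two irreducible $u$-twisted $V$-modules. For $k=1$ we get the simple supermodules of the Clifford algebra of $\lieh/\ker\N$. There are two of them if the rank of $\N$ is even, and one if it is odd.

Let $\si\in Sp(\lieh)$ be semisimple and commute with $u$, and let $r_\pm$ be the rank of $\N$ on the $\pm1$-eigenspace of $\si$. The rank of $\N$ is congruent to $r_++r_-$ modulo $2$, and the determinant of $\si$ on $\lieh/\ker\N$ is $(-1)^{r_-}$. The two modules with $k=-1$ are $\si$-stable. If there are two modules with $k=1$, they are exchanged exactly when this determinant is $-1$. Corollary \ref{cjordan} gives
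\[
|\Irr(\si u)|=3+\tfrac12\bigl((-1)^{r_+}+(-1)^{r_-}\bigr) \,.
\]
For $\dim\lieh\ge4$, the values $2$, $3$ and $4$ all occur, although all four untwisted modules are stable under every automorphism.
\end{example}

\subsection{Failure of the upper bound}

\begin{theorem}\label{tex}
There exist a strongly finite vertex operator algebra\/ $V$ and an automorphism\/ $\ph$ such that\/ $|\Irr(\ph)|=123$ and\/ $|\Irr(1)^\ph|=64$.
\end{theorem}
\begin{proof}
Let $\lieh=\lieh_1\oplus\dots\oplus\lieh_5$ with $\dim\lieh_i=2$, and let $u$ act on each $\lieh_i$ as a nontrivial unipotent. Let $G$ be the group of subsets of $[5]=\{1,\dots,5\}$ under symmetric difference. A subset $I$ acts on $\lieh_i$ by $-1$ if $i\in I$, and trivially otherwise. Put $\bar G=G/\{\emptyset,[5]\}$. Under the pairing $|I\cap J|\bmod2$, it is dual to the group $C$ of subsets of even size. Let $c(I)\in C$ be whichever of $I$ and its complement has even size. Then $c\colon\bar G\to C$ is an isomorphism.

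Consider the lattice $L=\sqrt2E_8$. Its discriminant form is the split quadratic space of dimension $8$ over $\mathbb{F}_2$, which we identify with $C\oplus\bar G$. The map $(J,I)\mapsto(J+c(I),I)$ is orthogonal, because $|c(I)\cap I|$ is even. The Weyl group of $E_8$ surjects onto $O_8^+(2)$, so this map lifts to an isometry $w$ of $L$.

Let $\Lambda\supset L$ be the even unimodular lattice with $\Lambda/L=C$. The group $\bar G=L^*/\Lambda$ acts on the lattice vertex operator algebra $V_\Lambda$ by inner automorphisms. Since $w$ preserves $\Lambda$ and acts trivially on $L^*/\Lambda$, it lifts to an automorphism $\si$ of $V_\Lambda$ of finite order that commutes with $\bar G$. Set
\[
V=(SF\otimes V_\Lambda)^G=(SF^+\otimes V_\Lambda)^{\bar G} \,, \qquad \ph=\si u \,.
\]
This algebra is strongly finite by Theorem \ref{tmod}.

Let $s=0$ or $1$. By \eqref{edec} and Lemma \ref{lsimple}, the irreducible $u^s$-twisted $V$-modules correspond to the irreducible $G$-equivariant $Iu^s$-twisted modules over $SF\otimes V_\Lambda$, where $I\in G$. Each of these is the tensor product of a fermionic Fock space, the module $V_{\Lambda+I}$, and a simple module $Z$ over $\mathrm{Cl}\rtimes G$. Here $\mathrm{Cl}=\CC$ for $s=0$. For $s=1$, it is the Clifford algebra with one generator $e_i$ for each $i\notin I$, and $\{j\}\in G$ acts by $e_i\mapsto(-1)^{\delta_{ij}}e_i$.

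The operator implementing $\si$ on $V_{\Lambda+I}$ shifts the cosets of $L$ by $c(I)$. So $\si$ acts by multiplying the $G$-action on $Z$ by the character $c(I)$.

For $s=0$, the module $Z$ is one of the $32$ characters of $G$. It is stable exactly when $c(I)=\emptyset$, that is, when $I=\emptyset$ or $I=[5]$. By Lemma \ref{lsimple}, $u$ acts trivially on $\Irr(1)$. Hence $|\Irr(1)^\ph|=64$.

For $s=1$, the $e_i$ and the subsets of the complement of $I$ generate a full matrix algebra, while the subsets of $I$ are central. So $Z$ is determined by one of the $2^{|I|}$ characters of the group of subsets of $I$. It is stable exactly when $c(I)\cap I=\emptyset$, that is, when $I$ is empty or has odd size. By Corollary \ref{cjordan},
\[
|\Irr(\ph)|=|\Irr(u)^\si|=1+5\cdot2+10\cdot2^3+2^5=123 \,. \qedhere
\]
\end{proof}

\end{document}
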